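\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[de]{Lemma}
\newtheorem{prop}[de]{Proposition}
\newtheorem{cor}[de]{Corollary}
\newtheorem{theo}[de]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\syp}{\mathfrak{sp}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\w}{\omega}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Lorentzian holonomy groups and weak-Berger algebras:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
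\maketitle

\begin{abstract}
By a theorem of Leistner, every weak-Berger subalgebra of $\so(n)$ is a Riemannian holonomy algebra. This applies in particular to the $\so(n)$-projection of the holonomy algebra of an indecomposable, non-irreducible Lorentzian manifold. We deduce the theorem from one identity for a Casimir operator. The identity either produces the curvature tensor of a symmetric space or forces a highest root vector to have rank two. Neither Berger's classification nor that of symmetric spaces is used.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a short proof of the theorem on which the classification of Lorentzian holonomy groups rests. If the holonomy algebra of a Lorentzian manifold of dimension $n+2$ acts indecomposably but not irreducibly, then it preserves a lightlike line and so lies in $(\R\oplus\so(n))\ltimes\R^n$. B\'erard-Bergery and Ikemakhen \cite{BI93} described such algebras in terms of their projection $\g$ to $\so(n)$. The Bianchi identity forces $\g$ to be spanned by the values of linear maps $Q:\R^n\to\g$ with
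\begin{equation}\label{cyclic}
\la Q(x)y,z\ra+\la Q(y)z,x\ra+\la Q(z)x,y\ra=0 .
\end{equation}
T.~Leistner called algebras with this property weak-Berger algebras and proved the following.

\begin{theo}[\cite{Lei02,Lei03a,Lei03b,Lei07}]\label{main}
Every weak-Berger algebra $\g\subset\so(n)$ is the holonomy algebra of an $n$-dimensional Riemannian manifold. In particular, this holds for the $\so(n)$-projection of the holonomy algebra of an indecomposable, non-irreducible Lorentzian manifold of dimension $n+2$.
\end{theo}

The original proof treats three classes of irreducible algebras separately. The unitary ones are handled by the classification of linear Lie algebras with non-zero first prolongation \cite{Lei02}. The simple ones \cite{Lei03a} and the semisimple, non-simple ones \cite{Lei03b} require a long analysis of weights, whose outcome is compared with the lists of Berger and Cartan. Leistner asked for a direct argument at the end of \cite{Lei03b}.

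A.~Galaev \cite{Gal13} gave a simpler argument for the third class, using Tanaka prolongations, and left the simple algebras of real type as an open problem. He proposed to split that problem according to whether the trace $t(Q)=\sum_iQ(e_i)e_i$ vanishes. We use this dichotomy for all three classes at once and prove:

\begin{prop}\label{dichotomy}
Let $\g\subset\so(n)$ be a non-zero, irreducible weak-Berger algebra.
\begin{enumerate}
\item If some solution of \eqref{cyclic} has non-zero trace, then $\g$ is the holonomy algebra of a Riemannian symmetric space.
\item Otherwise $\g$ is one of the following, in its standard representation:
\begin{equation}\label{list}
\so(n),\quad \su(m),\quad \syp(m),\quad \syp(m)\oplus\syp(1),\quad \g_2\subset\so(7),\quad \spin(7)\subset\so(8).
\end{equation}
\end{enumerate}
\end{prop}

Both parts come from Lemma \ref{identity}, which writes a Casimir-type operator on $\R^n\otimes\g$ as a sum of two squares. One square is the left side of \eqref{cyclic} and the other is the trace.

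Several ingredients have precedents. The reductions in Section \ref{notion} are known from \cite{BI93,Lei02}; we include their short proofs. Galaev \cite{Gal10,Gal13} observed, as a consequence of the classification, that the trace-free solutions form the highest component of $\R^n\otimes\g$. He also proved part 1 for simple algebras of real type whose highest weight has at most two non-zero labels \cite{Gal13}. Comparing a Casimir operator with a sum of squares and examining its extreme eigenspace is a method of Kostant \cite{Kos61,Kos65}. Up to sign and an additive constant, our operator is the conformal weight operator of \cite{SW10} for the adjoint representation. We have not found Lemma \ref{identity}, or this use of it, in the literature.

We rely on textbook highest weight theory, the Ambrose--Singer theorem, and two existence results.
\begin{description}
\item[(E1)] Let $\g\subset\so(n)$ be spanned by the values of a $\g$-invariant algebraic curvature tensor $R$. Then $\g$ is the holonomy algebra of a Riemannian symmetric space. This is Cartan's construction, applied to the Lie algebra $\g\oplus\R^n$ with $[A,x]=Ax$ and $[x,y]=-R(x,y)$; see \cite{Hel78} or \cite[Section 2]{Gal13}.
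\item[(E2)] Each algebra in \eqref{list} is a Riemannian holonomy algebra. Examples are the sphere for $\so(n)$, the space $\HH P^m$ for $\syp(m)\oplus\syp(1)$, Calabi's metrics \cite{Cal79} for $\su(m)$ and $\syp(m)$, and Bryant's metrics \cite{Bry87} for $\g_2$ and $\spin(7)$.
\end{description}

In the last section we deduce the complex version of the theorem and answer a further question from \cite{Gal13}.

\section{Proof of the theorem}

\subsection{Weak-Berger algebras}\label{notion}

Let $E$ be a Euclidean vector space with orthonormal basis $e_1,\dots,e_n$. We identify $\Lambda^2E$ with $\so(E)$ by $(x\wedge y)z=\la x,z\ra y-\la y,z\ra x$. The scalar product $\la A,B\ra=-\frac12\tr(AB)$ on $\so(E)$ is invariant and satisfies $\la A,x\wedge y\ra=\la Ax,y\ra$. Every subalgebra $\g\subset\so(E)$ is the orthogonal sum of its centre $\mathfrak z$ and the compact semisimple algebra $\g'=[\g,\g]$.

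\begin{de}
Let $\B(\g)$ be the space of linear maps $Q:E\to\g$ satisfying \eqref{cyclic}. We call $\g$ a \textbf{weak-Berger algebra} if the values of these maps span $\g$.
\end{de}

We write $\K(\g)$ for the space of algebraic curvature tensors with values in $\g$. These are the skew-symmetric bilinear maps $R:E\times E\to\g$ satisfying the first Bianchi identity. In any signature, curvature tensors have the pair symmetry
\begin{equation}\label{pair}
\la R(x,u)y,z\ra=\la R(y,z)x,u\ra .
\end{equation}
Summing \eqref{pair} cyclically over $x,y,z$ shows the following: a tensor $R$ with this symmetry satisfies the Bianchi identity if and only if $R(\cdot,u)$ satisfies \eqref{cyclic} for every $u$.

\begin{lem}\label{lorentz}
If a Lorentzian holonomy algebra $\mathfrak h$ preserves a lightlike line, then its $\so(n)$-projection $\g$ is a weak-Berger algebra.
\end{lem}

\begin{proof}
Let $p$ span the line, choose a lightlike $q$ with $\la p,q\ra=1$, and put $E=\{p,q\}^\perp$. The projection is given by $\la\pr(A)y,z\ra=\la Ay,z\ra$ for $y,z\in E$. By the Ambrose--Singer theorem, $\mathfrak h$ is spanned by the values of $\mathfrak h$-valued algebraic curvature tensors $R$. For each tangent vector $u$, the map $E\ni x\mapsto\pr R(x,u)$ belongs to $\B(\g)$ by \eqref{pair}. Only $\pr R(p,q)$ remains to be considered. For $y,z\in E$, the Bianchi identity and \eqref{pair} give
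\[
\la R(p,q)y,z\ra=\la R(q,z)p,y\ra-\la R(q,y)p,z\ra=0,
\]
because $\mathfrak h\,p\subset\R p$. Thus $\pr R(p,q)=0$.
\end{proof}

\begin{lem}\label{split}
Let $\g\subset\so(E)$ be a weak-Berger algebra, and let $E=E_1\oplus\dots\oplus E_r$ be an orthogonal decomposition into irreducible modules. Then $\g=\g^1\oplus\dots\oplus\g^r$, where each $\g^k\subset\so(E_k)$ is an irreducible weak-Berger algebra. It is zero if $\dim E_k=1$.
\end{lem}

\begin{proof}
Put $\g^k=\{A\in\g\mid AE_k^\perp=0\}$. Let $Q\in\B(\g)$, $x\in E_k$ and $y,z\in E_k^\perp$. The last two terms of \eqref{cyclic} vanish because $E_k$ is invariant, and hence so does the first. Therefore $Q(E_k)\subset\g^k$ and $Q|_{E_k}\in\B(\g^k)$. The spaces $Q(E_k)$ together span $\g$, so $\g$ is the direct sum of the $\g^k$, and each $\g^k$ is spanned by the spaces $Q(E_k)$. It acts irreducibly on $E_k$ because $\g$ does.
\end{proof}

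\subsection{A Casimir identity}

We regard a linear map $Q:E\to\g$ as the tensor $\sum_ie_i\otimes Q_i\in E\otimes\g$, where $Q_i=Q(e_i)$. Define two equivariant maps on $E\otimes\g$ by
\[
b(Q)=\sum_ie_i\wedge Q_i\in\Lambda^3E,\qquad t(Q)=\sum_iQ_ie_i\in E .
\]
With $q_{ijk}=\la Q_ie_j,e_k\ra$, the components of $b(Q)$ are $q_{ijk}+q_{jki}+q_{kij}$. Hence $\B(\g)=\ker b$. We give $\Lambda^3E$ the scalar product for which the $e_i\wedge e_j\wedge e_k$ with $i<j<k$ are orthonormal.

Let $(X_a)$ be an orthonormal basis of $\g$, and write $C_U=-\sum_aX_a^2$ for the Casimir operator of a $\g$-module $U$. We study the symmetric operator
\begin{equation}\label{L}
L\;=\;1+\sum_aX_a\otimes\ad X_a\;=\;1+\tfrac12\bigl(C_E\otimes1+1\otimes C_\g-C_{E\otimes\g}\bigr)
\end{equation}
on $E\otimes\g$. The second expression follows by expanding $(X_a\otimes1+1\otimes\ad X_a)^2$.

\begin{lem}\label{identity}
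For every subalgebra $\g\subset\so(E)$ we have
\[
L=b^*b+t^*t .
\]
In particular, $L$ is positive semidefinite and $\ker L=\{Q\in\B(\g)\mid t(Q)=0\}$.
\end{lem}

\begin{proof}
It suffices to compare quadratic forms. Put $s=\sum_{i,j}\la Q_ie_j,Q_je_i\ra=\sum_{i,j,k}q_{ijk}q_{jik}$. Since $q_{jki}=-q_{jik}$,
\[
|b(Q)|^2=\tfrac16\sum_{i,j,k}(q_{ijk}+q_{jki}+q_{kij})^2
=\tfrac12\sum_{i,j,k}q_{ijk}^2+\sum_{i,j,k}q_{ijk}q_{jki}=|Q|^2-s .
\]
Next, $\la[X_a,Q_i],Q_j\ra=\la X_a,[Q_i,Q_j]\ra$, and $[Q_i,Q_j]$ lies in $\g$. Therefore
\begin{align*}
\la LQ,Q\ra-|Q|^2&=\sum_{a,i,j}\la X_ae_i,e_j\ra\la X_a,[Q_i,Q_j]\ra
=\sum_{i,j}\la[Q_i,Q_j]e_i,e_j\ra\\
&=\sum_{i,j}\bigl(\la Q_ie_i,Q_je_j\ra-\la Q_je_i,Q_ie_j\ra\bigr)=|t(Q)|^2-s .
\end{align*}
Eliminating $s$ gives $\la LQ,Q\ra=|b(Q)|^2+|t(Q)|^2$.
\end{proof}

\subsection{Solutions with non-zero trace}

Let $\pi:\so(E)\to\g$ be the orthogonal projection. The operator $C_\g$ is symmetric and positive semidefinite, so we can define
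\begin{equation}\label{R}
R(x,y)=\bigl(1+\tfrac12C_\g\bigr)^{-1}\pi(x\wedge y).
\end{equation}
This tensor is $\g$-invariant and its values span $\g$. It has the pair symmetry \eqref{pair}, because
\[
\la R(x,u)y,z\ra=\bigl\la(1+\tfrac12C_\g)^{-1}\pi(x\wedge u),\,\pi(y\wedge z)\bigr\ra .
\]

\begin{prop}\label{symmetric}
Let $\g\subset\so(E)$ be irreducible, and let $Q\in\B(\g)$ satisfy $t(Q)\neq0$. Then the tensor \eqref{R} belongs to $\K(\g)$, and $Q-R(\cdot,t(Q))\in\ker L$.
\end{prop}

\begin{proof}
Write $R_u=R(\cdot,u)$. The map $u\mapsto R_u$ from $E$ to $E\otimes\g$ is equivariant, so it intertwines $C_E$ and $C_{E\otimes\g}$. Moreover $C_E$ is a scalar, being symmetric and commuting with $\g$. Thus the terms $C_E\otimes1$ and $C_{E\otimes\g}$ in \eqref{L} cancel on $R_u$, and
\[
LR_u=\bigl(1+\tfrac12C_\g\bigr)\circ R_u=\pi(\,\cdot\wedge u)=t^*u .
\]
The last equality holds because $\la t(P),u\ra=\sum_i\la P_i,\pi(e_i\wedge u)\ra$ for all $P\in E\otimes\g$.

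Now take $u=t(Q)$. Since $b(Q)=0$, Lemma \ref{identity} gives $LQ=t^*u=LR_u$. Hence $Q-R_u\in\ker L\subset\ker b$, and so $b(R_u)=0$. The equivariant map $x\mapsto b(R_x)$ therefore has a non-zero kernel, and it vanishes by irreducibility. By the observation following \eqref{pair}, this is the Bianchi identity for $R$.
\end{proof}

\subsection{Trace-free solutions}

By its definition, $L$ preserves $E\otimes\mathfrak z$ and $E\otimes\g'$. It is the identity on the first space, and on the second it agrees with the operator $L$ of $\g'$. Consequently
\begin{equation}\label{centre}
\ker L\subset E\otimes\g',
\end{equation}
and it suffices to study $\ker L$ for semisimple $\g$. We complexify, extend all maps complex-linearly, and fix a Cartan subalgebra and a system of simple roots.

\begin{prop}\label{cartan}
Let $\g\subset\so(E)$ be semisimple. The module $(\ker L)^\C$ is generated by tensors $v\otimes X$, where $v\in E^\C$ is a highest weight vector, $X$ is a highest root vector of a simple ideal of $\g^\C$, and
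\[
X=v\wedge w\qquad\text{for some }w\in E^\C .
\]
\end{prop}

\begin{proof}
Decompose $E^\C$ into irreducible modules $W$ and $\g^\C$ into simple ideals $\mathfrak a$. Then $L$ preserves each $W\otimes\mathfrak a$. Let $v\in W$ and $X\in\mathfrak a$ be highest weight vectors, of weights $\lambda$ and $\theta$.

On an irreducible module of highest weight $\nu$ the Casimir operator is the scalar $c(\nu)=(\nu,\nu+2\rho)$. Here $\rho$ is half the sum of the positive roots, and $(\cdot,\cdot)$ is the positive definite form on weights induced by the scalar product of $\g$. By \eqref{L}, $L$ acts on an irreducible summand of $W\otimes\mathfrak a$ of highest weight $\nu$ as the scalar
\[
\ell(\nu)=1+\tfrac12\bigl(c(\lambda)+c(\theta)-c(\nu)\bigr).
\]
Exactly one summand has $\nu=\lambda+\theta$, and it is generated by $v\otimes X$. For every other summand, $\lambda+\theta-\nu$ is a non-empty sum of positive roots, whence
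\[
c(\lambda+\theta)-c(\nu)=(\lambda+\theta-\nu,\ \lambda+\theta+\nu+2\rho)>0 .
\]
Thus $\ell(\nu)>\ell(\lambda+\theta)\geq0$, where the last inequality is Lemma \ref{identity}. So only the summand generated by $v\otimes X$ can lie in the kernel of $L$. If it does, then $v\wedge X=b(v\otimes X)=0$, which means that $X$ is divisible by $v$.
\end{proof}

It remains to name the algebras for which this happens. In the numbering of \cite[Planches I--IX]{Bou68}, the highest root $\theta$ has the following expression in the fundamental weights:
\begin{equation}\label{table}
\begin{array}{c|c|c|c|c}
A_l\ (l\geq1)&C_l\ (l\geq2)&B_l\ (l\geq3),\ D_l\ (l\geq4),\ G_2,\ E_6&F_4,\ E_7&E_8\\ \hline
\w_1+\w_l&2\w_1&\w_2&\w_1&\w_8
\end{array}
\end{equation}

\begin{prop}\label{names}
Let $\g\subset\so(E)$ be semisimple and irreducible, with $\ker L\neq0$. Then $\g$ is one of the algebras \eqref{list}.
\end{prop}

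\begin{proof}
As a real module $E^\C$ is $E\oplus E$, so each irreducible complex submodule $W\subset E^\C$ is, as a real module, a sum of copies of $E$. This has two consequences. First, $W$ is faithful, so its highest weight is non-zero on every simple ideal. Second, this highest weight determines $E$, and hence determines $\g\subset\so(E)$ up to orthogonal conjugation.

Take $X=v\wedge w$ as in Proposition \ref{cartan}, and let $\theta$ and $\lambda$ be the weights of $X$ and $v$. Replacing $w$ by one of its weight components, we may assume that it has weight $\mu=\theta-\lambda$. If $Y_\alpha$ is a root vector for a simple root $\alpha$, then
\[
0=[Y_\alpha,X]=v\wedge Y_\alpha w,
\]
so $Y_\alpha w\in\C v$. Hence either $w$ is a highest weight vector, or $\mu+\alpha=\lambda$ for some simple root $\alpha$.

\medskip\noindent
\emph{Case 1: $w$ is a highest weight vector.} Then $\theta=\lambda+\mu$ is a sum of two dominant weights, both non-zero on every simple ideal. So $\g$ is simple and $\theta$ is not a fundamental weight. By \eqref{table}, either $\g$ has type $A_l$ and $\lambda\in\{\w_1,\w_l\}$, or it has type $C_l$ and $\lambda=\w_1$. This gives $\su(l+1)$ on $\C^{l+1}$ and $\syp(l)$ on $\HH^l$.

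\medskip\noindent
\emph{Case 2: $2\lambda=\theta+\alpha$ for a simple root $\alpha$.} Suppose first that $\g$ is not simple. Then it has exactly two simple ideals, one with root $\theta$ and one with root $\alpha$, and both $\theta/2$ and $\alpha/2$ are dominant integral weights. By \eqref{table} the first ideal is $\syp(m)$ for some $m\geq1$. The second has rank one, since it has a dominant simple root. This gives $\syp(m)\oplus\syp(1)$ on $\HH^m$.

If $\g$ has rank one, then $\lambda=\alpha$ and we obtain $\so(3)$.

Finally let $\g$ be simple of rank at least two. Let $J$ be the set of nodes of the Dynkin diagram whose fundamental weights occur in $\theta$. In the basis of fundamental weights, $\alpha$ has coefficient $2$ at its own node, negative coefficients at its neighbours, and $0$ elsewhere. All coefficients of $\theta+\alpha$ are even and non-negative. By non-negativity, every neighbour of $\alpha$ lies in $J$. Conversely, every node of $J$ is a neighbour of $\alpha$: in type $C_l$ because $J$ has only one element, and in the other types by parity. At these nodes the coefficient of $\theta+\alpha$ is less than $2$, and hence zero.

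Thus $\lambda$ is the fundamental weight of a node whose set of neighbours is exactly $J$. There is no such node in $F_4$, $E_6$, $E_7$ or $E_8$, where $J$ is an end node whose neighbour is not an end node. The other diagrams give:
\[
\begin{array}{c|c|c|c|c|c|c|c}
\text{type}&A_3&C_2&B_l&D_l&D_4&B_3&G_2\\ \hline
\lambda&\w_2&\w_2&\w_1&\w_1&\w_3,\ \w_4&\w_3&\w_1\\ \hline
\g&\so(6)&\so(5)&\so(2l+1)&\so(2l)&\so(8)&\spin(7)&\g_2
\end{array}
\]
All of these appear in \eqref{list}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dichotomy}]
Part 1 follows from Proposition \ref{symmetric} and (E1). In part 2 we have $\B(\g)=\ker L$ by Lemma \ref{identity}. Since $\g$ is a non-zero weak-Berger algebra, this space is non-zero, and \eqref{centre} gives $\g=\g'$. So Proposition \ref{names} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{dichotomy} and (E2), each non-zero summand $\g^k$ in Lemma \ref{split} is the holonomy algebra of a Riemannian manifold. The product of these manifolds, with a line for each zero summand, has holonomy algebra $\g$.

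An indecomposable, non-irreducible Lorentzian holonomy algebra has a degenerate invariant subspace $U$, and so it preserves the lightlike line $U\cap U^\perp$. The second assertion now follows from Lemma \ref{lorentz}.
\end{proof}

\section{Consequences}

The definition of a weak-Berger algebra also makes sense over $\C$. The following corollary contains the statement on semisimple, non-simple algebras to which \cite{Lei03b} is devoted.

\begin{cor}
Every semisimple complex weak-Berger algebra $\g\subset\so(n,\C)$ is conjugate to the complexification of a Riemannian holonomy algebra.
\end{cor}

\begin{proof}
A compact real form $\g_0$ of $\g$ generates a compact subgroup of $SO(n,\C)$. After a conjugation we may therefore assume $\g_0\subset\so(n)$. Since \eqref{cyclic} is linear, $\B(\g)=\B(\g_0)^\C$. So $\g_0$ is a weak-Berger algebra, and Theorem \ref{main} applies.
\end{proof}

Galaev \cite{Gal10} deduced from the classification that the solutions of \eqref{cyclic} arise from curvature tensors, and he asked for a direct proof in \cite{Gal13}. The following one uses neither Proposition \ref{names} nor any table.

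\begin{cor}
For every irreducible $\g\subset\so(E)$, the space $\B(\g)$ is spanned by the maps $K(\cdot,u)$ with $K\in\K(\g)$ and $u\in E$.
\end{cor}

\begin{proof}
These maps span a submodule $\B'\subset\B(\g)$. By Lemma \ref{identity} and Proposition \ref{symmetric}, $\B(\g)=\B'+\ker L$. By \eqref{centre} and Proposition \ref{cartan}, applied to $\g'$, the module $(\ker L)^\C$ is generated by tensors $v\otimes X$ with $X=v\wedge w\neq0$. Since $X\wedge X=0$, the tensor $K(x,y)=\la Xx,y\ra X$ satisfies the Bianchi identity and so lies in $\K(\g)^\C$. Choose $u\in E^\C$ with $\la v,u\ra=0$ and $\la w,u\ra=1$. Then $K(\cdot,u)=v\otimes X$, and hence $\ker L\subset\B'$.
\end{proof}

Together with Lemma \ref{split}, this shows without any distinction of Lie types that a weak-Berger algebra $\g\subset\so(n)$ is spanned by the values of the tensors in $\K(\g)$, that is, that it is a Berger algebra.

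\end{document}
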